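\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathpazo,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\vspace{6pt}}
\newcommand{\St}{\mathcal{S(P)}}
\newcommand{\RS}{\mathcal{RS(P)}}
\newcommand{\DS}{\mathcal{DS(P)}}
\newcommand{\dg}{\trianglerighteq}
\newcommand{\dl}{\trianglelefteq}

\begin{document}

\title{Lattice structure of the random stable set without the law of aggregate demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ju\'arez, Neme and Oviedo proved that random stable matchings form two dual lattices when preferences are substitutable and satisfy the law of aggregate demand. They left open the case of substitutability alone. We show that in this case the random stable set need not be a lattice, and may even admit no partial order consistent with stochastic dominance. Their theorem holds in a substitutable market if and only if any two stable matchings have the same sum as their join and their meet. We also determine exactly which preferences guarantee a lattice when combined with arbitrary agents who obey the law: at most one of them may violate it, and that one must satisfy an explicit weaker law.
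\end{abstract}

\section{Introduction}

Stability has been the central solution concept for two-sided markets since \cite{gs}, and much of its theory rests on an order structure. When preferences are substitutable, the stable matchings form a lattice under the unanimous order of the firms, and the workers rank them in the opposite way \citep{blair}. Lotteries over stable matchings offer a compromise between the two sides and also describe time-sharing. It is natural to ask whether they inherit the lattice structure.

\cite{jno} prove that they do if every agent also satisfies the \emph{law of aggregate demand} (L.A.D.). They write each random stable matching as a lottery over a chain of stable matchings, its \emph{decreasing representation}, and compute joins and meets term by term. They leave open what happens under substitutability alone. This paper takes up that question.

We begin with the part of their construction that needs no further hypothesis. A decreasing representation is unique when it exists, and the random stable matchings that have one form two dual lattices (Theorem \ref{t:dec}). For the whole random stable set the answer is negative, and no change of order repairs it. Any substitutable preference that violates the L.A.D. can be placed in a market where no partial order on the random stable set respects stochastic dominance (Theorem \ref{t:noorder}).

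Our main result identifies the markets in which their theorem holds. Call a market \emph{balanced} if the incidence vectors of its stable matchings satisfy
\[
x^{\mu\vee\nu}+x^{\mu\wedge\nu}=x^{\mu}+x^{\nu}.
\]
Theorem \ref{t:main} shows that a market is balanced if and only if every random stable matching has a decreasing representation, and if and only if the random stable set is a distributive lattice under stochastic dominance. Balancedness is also forced by two conditions that look much weaker. The first is that the random stable set is a lattice and the deterministic lattice is modular. The second is that the random stable set is a modular lattice under some order satisfying two basic axioms.

Finally, we give the exact condition on preferences. Fix any list of substitutable preferences. The random stable set is a lattice in every market formed by adding L.A.D. agents to the list if and only if at most one listed preference violates the L.A.D., and that one satisfies what we call the \emph{weak L.A.D.} (Theorem \ref{t:dom}). Thus the theorem of Ju\'arez, Neme and Oviedo survives, for instance, one firm that replaces a whole team by a star worker, but it does not survive two.

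\subsection*{Related literature}

For the marriage market, the lattice of random stable matchings is due to \cite{rrv}, and ordered decompositions appear in \cite{ts}. Under the L.A.D., \cite{alkan} shows that the stable matchings form a distributive lattice whose operations are \emph{pointing functions}: each agent on one side chooses from the union of his two sets of partners. The balance identity is known in that setting. \cite{fleiner} obtains it under a weighted form of the L.A.D., and \cite{fz} represent the convex hull of the stable matchings as an affine image of an order polytope. Our proof that the weak L.A.D. suffices refines Fleiner's counting argument. The passage from balancedness to a lattice is a standard uncrossing argument. The main work here lies in the converses.

Without the L.A.D., \cite{ef} show that every finite lattice is a lattice of stable matchings, and \cite{bjm} compute the lattice operations. Both papers concern deterministic matchings. \cite{hm} show that the L.A.D. is necessary for the Rural Hospital Theorem, and our ``switches'' follow the idea of their construction. Probability distributions on $\{0,1\}^2$ are known not to form a lattice under stochastic dominance \citep[see][]{kko,ckk}; Example \ref{e:one} realizes this fact in a market. The fractional lattices of \cite{ag} and \cite{ik} consist of allocations that are stable ex ante, which is a different solution concept.

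Section \ref{s:pre} presents the model. Section \ref{s:rep} studies decreasing representations and Section \ref{s:ord} studies orders. Section \ref{s:main} contains the two characterizations, and Section \ref{s:con} concludes. The proofs are in the appendices.

\section{Preliminaries}\label{s:pre}

A market $(F,W,P)$ has finite disjoint sets of firms $F$ and workers $W$. Each agent $a$ has a strict preference over the subsets of the other side, which we display by listing the acceptable sets from best to worst. Let $Ch_a(S)$ be $a$'s best subset of $S$, and let $R_a(S)=S\setminus Ch_a(S)$. Choices are \emph{consistent}: if $Ch_a(S)\subseteq T\subseteq S$, then $Ch_a(T)=Ch_a(S)$.

A preference is \textbf{substitutable} if $T\subseteq S$ implies $R_a(T)\subseteq R_a(S)$. It satisfies the \textbf{L.A.D.} if $T\subseteq S$ implies $|Ch_a(T)|\leq|Ch_a(S)|$. It has \textbf{unit demand} if all nonempty acceptable sets are singletons; such a preference has both properties. A \textbf{copy} of a preference is obtained by renaming the partners and adding unacceptable ones. \emph{All preferences in this paper are substitutable.}

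A matching is a subset $\mu$ of $E=F\times W$. For $X\subseteq E$, let $Ch_F(X)$ be the set of pairs that the firms choose from $X$, and let $R_F(X)=X\setminus Ch_F(X)$. Define $Ch_W$ and $R_W$ in the same way. These maps inherit consistency and substitutability. A matching $\mu$ is \textbf{stable} if $Ch_F(\mu)=Ch_W(\mu)=\mu$ and no $e\notin\mu$ belongs to both $Ch_F(\mu\cup\{e\})$ and $Ch_W(\mu\cup\{e\})$. Let $\St$ be the set of stable matchings. Write $\mu\geq_F\nu$ if $Ch_F(\mu\cup\nu)=\mu$, and define $\geq_W$ likewise.

\medskip
\noindent\textbf{Proposition \citep{blair}.} \emph{The set $\St$ is a nonempty lattice under $\geq_F$. For $\mu,\nu\in\St$, we have $\mu\geq_F\nu$ if and only if $\nu\geq_W\mu$.}
\medskip

We denote the join and the meet for $\geq_F$ by $\vee$ and $\wedge$, and the intervals of this lattice by $[\lambda,\tau]$. Let $x^\mu\in\{0,1\}^E$ be the incidence vector of $\mu$. A lottery $p$ on $\St$ \emph{represents} the vector $\sum_\mu p_\mu x^\mu$. As in \cite{jno}, a \textbf{random stable matching} is such a vector. The random stable set $\RS$ is thus the convex hull of the vectors $x^\mu$, $\mu\in\St$.

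We use some standard lattice theory \citep{birkhoff}. A lattice is distributive if and only if $x\vee z=y\vee z$ and $x\wedge z=y\wedge z$ together imply $x=y$. It is \emph{modular} if and only if this implication holds for comparable $x,y$; equivalently, $x\leq y$ implies $(x\vee z)\wedge y=x\vee(z\wedge y)$. In a finite modular lattice, the intervals $[x\wedge y,x]$ and $[y,x\vee y]$ are isomorphic, and all maximal chains of an interval have the same length.

\section{Random stable matchings: representations}\label{s:rep}

A \textbf{decreasing representation} of $x$ is an expression $x=\sum_{\ell=1}^k\alpha_\ell x^{\mu_\ell}$ with positive weights adding up to one and stable matchings $\mu_1>_F\dots>_F\mu_k$. Let $\DS$ be the set of random stable matchings that have one.

\begin{proposition}\label{p:unique}
Each $x\in\DS$ has exactly one decreasing representation. Its first term is given by $\mu_1=Ch_F(\{e:x_e>0\})$ and $\alpha_1=\min\{x_e:e\in\mu_1\}$, where $\min\emptyset=1$.
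\end{proposition}
\begin{proof}See Appendix \ref{a:dec}.\end{proof}

For $x\in\DS$, define $q_x:(0,1]\to\St$ by $q_x(t)=\mu_\ell$ when $\sum_{i<\ell}\alpha_i<t\leq\sum_{i\leq\ell}\alpha_i$. Write $x\succeq_F^Sy$ if $q_x(t)\geq_Fq_y(t)$ for all $t$, and put
\[
x\veebar_Fy=\int_0^1x^{q_x(t)\vee q_y(t)}\,dt,\qquad
x\barwedge_Fy=\int_0^1x^{q_x(t)\wedge q_y(t)}\,dt .
\]
Define the workers' order and operations symmetrically. Passing to the common refinement of the step functions $q_x$ and $q_y$ is the splitting procedure of \cite{jno}. So under the L.A.D. these are their operations and, by their Proposition 4, their order.

\begin{theorem}\label{t:dec}
In every market, $(\DS,\succeq_F^S,\veebar_F,\barwedge_F)$ and $(\DS,\succeq_W^S,\veebar_W,\barwedge_W)$ are dual lattices.
\end{theorem}
\begin{proof}See Appendix \ref{a:dec}.\end{proof}

Under the L.A.D., $\DS=\RS$. This can fail already in many-to-one markets.

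\begin{example}\label{e:one}\normalfont
The firms are $f_1,f_2,h_1,h_2,g$, and the workers are $a_i,b_i,c_i$ for $i=1,2$. The preferences are
\[
\begin{array}{lll}
f_i:\ \{c_i\},\{a_i,b_i\},\{a_i\},\{b_i\};\qquad & h_i:\ a_i,c_i;\qquad & g:\ b_1,b_2;\\
a_i:\ f_i,h_i; & b_i:\ f_i,g; & c_i:\ h_i,f_i .
\end{array}
\]
Only $f_1$ and $f_2$ violate the L.A.D. There are four stable matchings (see Lemma \ref{l:module}):
\[
\begin{array}{c|ccccc}
 & f_1&f_2&h_1&h_2&g\\\hline
\nu_1&c_1&c_2&a_1&a_2&b_1\\
\nu_2&c_1&\{a_2,b_2\}&a_1&c_2&b_1\\
\nu_3&\{a_1,b_1\}&c_2&c_1&a_2&b_2\\
\nu_4&\{a_1,b_1\}&\{a_2,b_2\}&c_1&c_2&\emptyset
\end{array}
\]
The matchings $\nu_2$ and $\nu_3$ are incomparable, with join $\nu_1=Ch_F(\nu_2\cup\nu_3)$ and meet $\nu_4=Ch_W(\nu_2\cup\nu_3)$. So $\St$ is distributive and its operations are pointing functions.

Let $x=\frac12x^{\nu_2}+\frac12x^{\nu_3}$. By Proposition \ref{p:unique}, a decreasing representation of $x$ would start with $\frac12x^{\nu_1}$. But the normalized remainder $2x-x^{\nu_1}$ gives $b_2$ two jobs. Hence $x\notin\DS$.
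\end{example}

\section{Partial orders for random stable matchings}\label{s:ord}

To state the problem for all of $\RS$, we need an order that does not depend on decreasing representations.

\begin{definition}
A \textbf{transfer} replaces $\alpha x^\nu+(1-\alpha)z$ by $\alpha x^\mu+(1-\alpha)z$, where $\mu\geq_F\nu$ are stable, $z\in\RS$ and $0<\alpha\leq1$. We write $x\succeq_Fy$ if $x$ is obtained from $y$ by finitely many transfers.
\end{definition}

Thus $\succeq_F$ is the transitive closure of first-order stochastic dominance between representing lotteries. The relation $\succeq_W$, defined in the same way, is its reverse. Theorem \ref{t:main} will show that $\succeq_F$ coincides with $\succeq_F^S$ whenever $\DS=\RS$. Since other extensions are conceivable, we also consider a whole class of orders.

\begin{definition}
A partial order $\dg$ on $\RS$ is \textbf{admissible} if it satisfies the following two conditions.
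\begin{enumerate}[({A}1)]
\item If $x\dg y$, then $\alpha x+(1-\alpha)z\dg\alpha y+(1-\alpha)z$ for all $z\in\RS$ and $\alpha\in[0,1]$.
\item For each stable $\mu$, we have $x\dg x^\mu$ if and only if $x$ is represented by a lottery on $\{\sigma:\sigma\geq_F\mu\}$, and $x\dl x^\mu$ if and only if $x$ is represented by a lottery on $\{\sigma:\sigma\leq_F\mu\}$.
\end{enumerate}
\end{definition}

Every admissible order contains $\succeq_F$. The relation $\succeq_F$ is itself admissible whenever it is antisymmetric (Lemma \ref{l:adm}).

\medskip
\noindent\textbf{Example 1 (Continued).} For $z\in\RS$, let
\[
u_1=z_{h_1,a_1},\qquad u_2=z_{h_2,a_2},\qquad u_3=z_{g,b_1}+z_{g,b_2},\qquad u_4=u_1+u_2-u_3 .
\]
In any lottery representing $z$, these are the probabilities of $\{\nu_1,\nu_2\}$, $\{\nu_1,\nu_3\}$, $\{\nu_1,\nu_2,\nu_3\}$ and $\{\nu_1\}$. No transfer lowers any of them.

Let $y=\frac12x^{\nu_1}+\frac12x^{\nu_4}$. Both $\frac12x^{\nu_1}+\frac12x^{\nu_2}$ and $\frac12x^{\nu_1}+\frac12x^{\nu_3}$ are upper bounds of $x$ and $y$. A least upper bound would therefore have $u_1\leq\frac12$ and $u_2\leq\frac12$. It would also have $u_3\geq1$ and $u_4\geq\frac12$, which is impossible. So $(\RS,\succeq_F)$ is not a lattice, although pointing functions compute the operations of $\St$.

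Comparing lotteries firm by firm does not help. Add a firm $g'$ that accepts only $b_2$ and is his last choice. Then $u_4=z_{g',b_2}$, and the same argument applies to every order that contains $\succeq_F$ and implies stochastic dominance for each of $h_1,h_2,g,g'$.
\medskip

In many-to-many markets, the obstruction can be independent of the order altogether.

\begin{theorem}\label{t:noorder}
Take any substitutable preference that violates the L.A.D. There is a market in which eight agents have copies of it, all other agents satisfy the L.A.D., and two distinct random stable matchings satisfy $x\succeq_Fy$ and $y\succeq_Fx$. In this market, no partial order on $\RS$ contains $\succeq_F$.
\end{theorem}
\begin{proof}See Appendix \ref{a:dom}.\end{proof}

\section{Main results}\label{s:main}

\begin{definition}
A market is \textbf{balanced} if, for all $\mu,\nu\in\St$,
\begin{equation}\label{bal}
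x^{\mu\vee\nu}+x^{\mu\wedge\nu}=x^\mu+x^\nu .
\end{equation}
\end{definition}

\begin{theorem}\label{t:main}
For a market with substitutable preferences, the following are equivalent.
\begin{enumerate}[(i)]
\item The market is balanced.
\item Every random stable matching has a decreasing representation.
\item $(\RS,\succeq_F)$ is a distributive lattice.
\item $(\RS,\succeq_F)$ is a lattice and $(\St,\geq_F)$ is modular.
\item $\RS$ is a modular lattice under some admissible order.
\end{enumerate}
When these conditions hold, $\succeq_F$ coincides with $\succeq_F^S$. Moreover, $(\RS,\succeq_F,\veebar_F,\barwedge_F)$ and $(\RS,\succeq_W,\veebar_W,\barwedge_W)$ are dual distributive lattices.
\end{theorem}
\begin{proof}See Appendix \ref{a:main}.\end{proof}

In particular, when the stable matchings form a distributive lattice, $\RS$ is a lattice under $\succeq_F$ if and only if the market is balanced. The next example shows that modularity cannot be dropped from (iv) or (v).

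\begin{example}\label{e:two}\normalfont
Let $\mathcal I$ be a nonempty family of subsets of $\{1,\dots,n\}$ that is closed under taking subsets. For $i=0,\dots,n$, take agents with preferences $h_i:a_i,c_i$; $\ a_i:f,h_i$; and $c_i:h_i,f$. Firm $f$ accepts every $c_i$ and rejects $a_i$ when $c_i$ is available. It also rejects $a_0$ when $\{i\geq1:c_i\text{ is available}\}\notin\mathcal I$. This rule is substitutable. It is induced by ranking the sets from which nothing is rejected first by their number of $c_i$'s and then by size.

By Lemma \ref{l:module}, the stable matchings correspond to the sets $X\subseteq\{0,\dots,n\}$ such that $0\in X$ or $X\in\mathcal I$. For $i\in X$, firm $f$ hires $c_i$ and $h_i$ hires $a_i$; for $i\notin X$ it is the other way round. The order $\geq_F$ is inclusion, and $\RS$ is affinely isomorphic to the convex hull $Q$ of the indicator vectors of these sets.

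Adding $0$ to such a set, or deleting some $i\neq0$, gives another such set. So from any point of $Q$ we can raise coordinate $0$ by transfers, and lower the other coordinates by reversed transfers. If $z\leq z'$ in $Q$, it follows that $z\preceq_F(z'_0,z_1,\dots,z_n)\preceq_Fz'$. Thus $\succeq_F$ is the coordinatewise order. It also follows that $Q$ is closed under coordinatewise minima. Being compact and having a greatest element, $Q$ is a lattice. Yet for $n=2$ and $\mathcal I=\{\emptyset,\{1\},\{2\}\}$, the join of $\{1\}$ and $\{2\}$ is $\{0,1,2\}$, and (\ref{bal}) fails.
\end{example}

\subsection{Preference domains}

We now ask which preferences guarantee a lattice. For a preference with rejection map $R$, put
\[
\delta(S,T)=|R(S)\setminus R(T)|-|S\setminus T| .
\]
This is the excess of new rejections over new applicants when the agent faces $S$ instead of $T$. The L.A.D. says that $\delta$ is never positive (see Lemma \ref{l:delta}).

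\begin{definition}
A substitutable preference satisfies the \textbf{weak L.A.D.} if, whenever $\delta(S,T)\geq0$ and $\delta(T,S)\geq0$, at least one of these two numbers is zero and
\begin{equation}\label{hom}
R(S\cap T)=R(S)\cap R(T),\qquad R(S\cup T)=R(S)\cup R(T).
\end{equation}
\end{definition}

This property passes to copies. By Lemma \ref{l:delta}, it follows from the L.A.D. More generally, it holds whenever only one partner can make demand fall, that is, whenever there is a partner $c$ such that $|Ch(T)|\leq|Ch(S)|$ for all $T\subseteq S$ with $c\notin S\setminus T$. The firms $f_i$ of Example \ref{e:one} are of this kind.

Consider a finite list of substitutable preferences, each designated for a firm or for a worker. A market \textbf{extends} the list if distinct agents on the designated sides have copies of the listed preferences and all other agents satisfy the L.A.D.

\begin{theorem}\label{t:dom}
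For any such list, the following are equivalent.
\begin{enumerate}[(i)]
\item Every market that extends the list is balanced.
\item In every market that extends the list, $(\RS,\succeq_F)$ is a lattice.
\item At most one entry of the list violates the L.A.D., and any such entry satisfies the weak L.A.D.
\end{enumerate}
If (iii) fails, then (ii) fails in a market that has four stable matchings and in which all added agents have unit demand.
\end{theorem}
\begin{proof}See Appendix \ref{a:dom}.\end{proof}

Applying the theorem to two copies of one preference gives a maximal domain result.

\begin{corollary}
Let $\mathcal D$ be a class of substitutable preferences that contains those with unit demand and is closed under copies. Then $(\RS,\succeq_F)$ is a lattice in every market with preferences from $\mathcal D$ if and only if every preference in $\mathcal D$ satisfies the L.A.D.
\end{corollary}

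\section{Concluding remarks}\label{s:con}

Substitutability alone makes the decreasing lotteries a lattice, but not the whole random stable set. In a given market, the theorem of \cite{jno} is equivalent to the identity (\ref{bal}). At the level of preferences, the lattice property tolerates one violator of the L.A.D., and only if that agent satisfies the weak L.A.D.

One case remains unclassified. When $\St$ is not modular, $\RS$ is never a modular lattice, but it may be a non-modular one, and we do not describe the individual markets in which this happens. In Example \ref{e:two}, the convex hull of an arbitrary family closed under subsets appears as a face of such a lattice, which suggests that a description will not be simple.

\newpage
\section*{Appendix}
\appendix

\section{The decreasing representation}\label{a:dec}

\begin{lemma}\label{l:basic}
Let all the matchings below be stable.
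\begin{enumerate}[(a)]
\item If $\mu>_F\nu$, then neither matching contains the other.
\item If $\mu_1\geq_F\dots\geq_F\mu_k$, then $Ch_F(\bigcup_\ell\mu_\ell)=\mu_1$ and $Ch_W(\bigcup_\ell\mu_\ell)=\mu_k$.
\item If $\mu\geq_F\sigma\geq_F\nu$, then $\mu\cap\nu\subseteq\sigma$.
\item If one lottery representing $x$ is supported on an interval of $\St$, then so is every lottery representing $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If one contained the other, then $\mu=Ch_F(\mu\cup\nu)$ and $\nu=Ch_W(\mu\cup\nu)$ would both equal the larger one.

(b) The firms reject each $e\in\mu_\ell\setminus\mu_1$ from $\mu_1\cup\mu_\ell$, and hence from the whole union. Consistency gives the first equality. The second is symmetric.

(c) By (b), each $e\in\mu\cap\nu$ is chosen by the firms from $\mu\cup\sigma\cup\nu$. By substitutability, $e\in Ch_F(\sigma\cup\nu)=\sigma$.

(d) Let $N=\{e:e\notin Ch_F(\mu\cup\{e\})\}$. If $\sigma\geq_F\mu$, then $\sigma\cap N=\emptyset$ by substitutability. Conversely, let $\sigma\cap N=\emptyset$. Since $\mu$ is stable, the workers reject each $e\in\sigma\setminus\mu$ from $\mu\cup\{e\}$, and hence from $\mu\cup\sigma$. So $Ch_W(\mu\cup\sigma)=\mu$, which means $\sigma\geq_F\mu$. Therefore a lottery representing $x$ is supported on $\{\sigma:\sigma\geq_F\mu\}$ if and only if $x$ vanishes on $N$. Upper endpoints are treated symmetrically.
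\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
The formula for $\mu_1$ is Lemma \ref{l:basic}(b). We have $x_e\geq\alpha_1$ for every $e\in\mu_1$, and the formula for $\alpha_1$ is clear if $k=1$. If $k\geq2$, there is $e\in\mu_1\setminus\mu_2$ by Lemma \ref{l:basic}(a). By Lemma \ref{l:basic}(c), $e$ belongs to no later $\mu_\ell$, so $x_e=\alpha_1$. Thus $x$ determines the first term. If $\alpha_1<1$, apply induction to $(x-\alpha_1x^{\mu_1})/(1-\alpha_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
By Proposition \ref{p:unique}, $x\mapsto q_x$ is a bijection from $\DS$ onto the set of nonincreasing, left-continuous step functions from $(0,1]$ to $\St$. Its inverse is $q\mapsto\int_0^1x^{q(t)}dt$. This set of functions is closed under pointwise $\vee$ and $\wedge$, so it is a lattice with these operations. The workers' decreasing representation is the firms' one read backwards. Hence their order is reversed and their two operations are interchanged.
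\end{proof}

\section{Partial orders and the proof of the main theorem}\label{a:main}

For stable $\lambda\leq_F\tau$, let $\Pi(\lambda,\tau)$ be the convex hull of $\{x^\sigma:\sigma\in[\lambda,\tau]\}$.

\begin{lemma}\label{l:adm}
The relation $\succeq_F$ satisfies (A1) and (A2). Under any admissible order, $\Pi(\lambda,\tau)$ is the order interval from $x^\lambda$ to $x^\tau$, and $x^{\mu\vee\nu}$ and $x^{\mu\wedge\nu}$ are the join and the meet of $x^\mu$ and $x^\nu$.
\end{lemma}
\begin{proof}
Mixing both ends of a transfer with the same point gives a transfer, which proves (A1). A lottery on $\{\sigma:\sigma\geq_F\mu\}$ is reached from $x^\mu$ by transfers. Conversely, by Lemma \ref{l:basic}(d), transfers never leave the set of points represented by such lotteries. This and the symmetric statement give (A2). The remaining claims follow from (A2) and Lemma \ref{l:basic}(d).
\end{proof}

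Fix an admissible order $\dg$ and stable matchings $\lambda<_F\tau$. Let $\Pi=\Pi(\lambda,\tau)$, let $\Pi^\circ$ be its relative interior, and let $V$ be the linear span of $\Pi-\Pi$. Put $v=x^\tau-x^\lambda$ and
\[
K=\{t(z-z'):t\geq0,\ z,z'\in\Pi,\ z\dg z'\}.
\]
When $\dg$ is a lattice order, we write $\sqcup$ and $\sqcap$ for its operations. We use Yudin's theorem: if a finite-dimensional vector space is a lattice under the order given by a closed convex cone, then this cone is generated by a basis \citep[Chapter 3]{at}.

\begin{lemma}\label{l:cone}
\begin{enumerate}[(a)]
\item The set $K$ is a convex cone with $v$ in its interior relative to $V$. For $z,z'\in\Pi^\circ$, we have $z\dg z'$ if and only if $z-z'\in K$.
\item Suppose that $\dg$ is a lattice order and that the closure $\overline K$ contains no line. Then $\overline K$ is the nonnegative orthant for some basis of $V$, and $\dg$ is the coordinatewise order on all of $\Pi$.
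\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (A1) and transitivity, a convex combination of two comparisons is a comparison. So $K$ is convex. Fix $p\in\Pi^\circ$. Since $x^\tau-\Pi\subseteq K$, the vector $x^\tau-p$ is interior to $K$. Hence so is $v=(x^\tau-p)+(p-x^\lambda)$.

Let $z,z'\in\Pi^\circ$ and $z-z'=t(y-y')$, where $t>0$ and $y\dg y'$ in $\Pi$. By compactness, for all small $\varepsilon$, every point $w$ of the segment from $z'$ to $z$ has the form $\varepsilon y'+(1-\varepsilon)w'$ with $w'\in\Pi$. Then $w+\varepsilon(y-y')\dg w$ by (A1). Taking $\varepsilon=t/n$ with $n$ large and making $n$ steps gives $z\dg z'$. The converse holds by definition.

(b) Let $z,z'\in\Pi$ with $z-z'\in\overline K$. We show that $z\dg z'$. Choose $\eta>0$ with $p'=p+\eta v\in\Pi^\circ$. For $0<\varepsilon<1$, put $z_\varepsilon=(1-\varepsilon)z+\varepsilon x^\tau$ and $z'_\varepsilon=(1-\varepsilon)z'+\varepsilon x^\lambda$. Then
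\[
z_\varepsilon\dg(1-\varepsilon)z+\varepsilon p'\dg(1-\varepsilon)z'+\varepsilon p\dg z'_\varepsilon .
\]
The middle comparison follows from (a), since both points lie in $\Pi^\circ$ and their difference is interior to $K$. As $z_\varepsilon$ increases and $z'_\varepsilon$ decreases with $\varepsilon$, we get $z_\varepsilon\dg z'_\theta$ for all $\varepsilon$ and $\theta$. Thus $z'_\theta\dl z_\varepsilon\sqcap z'\dl z'$. Letting $\theta\to0$ and using $\overline K\cap(-\overline K)=\{0\}$ gives $z_\varepsilon\sqcap z'=z'$. Hence $z\dl z\sqcup z'\dl z_\varepsilon$, and letting $\varepsilon\to0$ gives $z\sqcup z'=z$.

So $\dg$ is the restriction to $\Pi$ of the order that $\overline K$ defines. The order interval $J=(\overline K-v)\cap(v-\overline K)$ is a neighborhood of $0$ in $V$. It is bounded, because $\overline K$ is closed and contains no line. For small $\varepsilon$, the set $p+\varepsilon J$ is therefore an interval of the lattice $\Pi$. It follows that every dilation $nJ$ is a lattice. For $m\geq n$, the set $nJ$ is an interval of $mJ$, and hence a sublattice. So $V=\bigcup_nnJ$ is a lattice, and Yudin's theorem applies.
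\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]

\noindent\textbf{(ii)$\Rightarrow$(i).} Let $\mu\neq\nu$ be stable, and let $\sum_{\ell=1}^k\alpha_\ell x^{\mu_\ell}$ be the decreasing representation of $x=\frac12x^\mu+\frac12x^\nu$. By Lemma \ref{l:basic}(d), every $\mu_\ell$ lies in $[\mu\wedge\nu,\mu\vee\nu]$. Since $\mu_1=Ch_F(\mu\cup\nu)$, consistency gives $\mu_1\geq_F\mu$ and $\mu_1\geq_F\nu$. So $\mu_1=\mu\vee\nu$. Symmetrically, $\mu_k=\mu\wedge\nu$, and hence $k\geq2$. All positive entries of $x$ are at least $\frac12$, so $\alpha_1\geq\frac12$ by Proposition \ref{p:unique}. Symmetrically, $\alpha_k\geq\frac12$. Thus $k=2$ and $\alpha_1=\alpha_2=\frac12$, which is (\ref{bal}).

\medskip
\noindent\textbf{(i)$\Rightarrow$(ii), (iii) and the final assertions.} By (\ref{bal}), the matchings $\mu$, $\mu\vee\nu$ and $\mu\wedge\nu$ determine $\nu$. So $\St$ is distributive. For a join-irreducible $\rho\in\St$ and a lottery $p$, let $\pi_\rho(p)=\sum_{\sigma\geq_F\rho}p_\sigma$. By distributivity, $\mu\vee\nu\geq_F\rho$ if and only if $\mu\geq_F\rho$ or $\nu\geq_F\rho$. Hence, moving equal amounts of probability from $\mu$ and $\nu$ to $\mu\vee\nu$ and $\mu\wedge\nu$ preserves every $\pi_\rho$. By (\ref{bal}), it also preserves the vector represented. If $\mu$ and $\nu$ are incomparable, it strictly raises the expectation of $H(\sigma)=|\{\sigma'\in\St:\sigma'\leq_F\sigma\}|$.

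Let $p$ represent $x$. Among the lotteries that represent $x$ and have the same values $\pi_\rho$ as $p$, take one that maximizes the expectation of $H$. It is supported on a chain, which proves (ii). By uniqueness, it is the decreasing representation of $x$. So $\pi_\rho(p)$ depends only on $x$, and $q_x(t)\geq_F\rho$ if and only if $t\leq\pi_\rho(x)$.

No transfer lowers any $\pi_\rho$. Thus, if $x\succeq_Fy$, every join-irreducible below $q_y(t)$ is also below $q_x(t)$, and so $x\succeq_F^Sy$. Conversely, if $x\succeq_F^Sy$, then one transfer for each interval on which $q_x$ and $q_y$ are both constant leads from $y$ to $x$. Theorem \ref{t:dec} now gives the two dual lattices. They are distributive because their operations are computed pointwise in $\St$.

\medskip
\noindent\textbf{(iii)$\Rightarrow$(iv) and (v).} This follows from Lemma \ref{l:adm}.

\medskip
\noindent\textbf{(iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i).} In both cases we have an admissible lattice order $\dg$, and $\St$ is modular; in case (v) this is because $\St$ is a sublattice, by Lemma \ref{l:adm}. Suppose that (\ref{bal}) fails. Choose a failing pair $\mu,\nu$ for which the interval between $\lambda=\mu\wedge\nu$ and $\tau=\mu\vee\nu$ has the fewest elements. Clearly $\mu$ and $\nu$ are incomparable.

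\emph{Step 1: the interval has length two.} Suppose that $\lambda<_F\mu'<_F\mu$, and let $\nu'=\mu'\vee\nu$. By modularity, $\mu\wedge\nu'=\mu'$, and so $\nu'\neq\tau$. The pairs $(\mu',\nu)$ and $(\mu,\nu')$ span the smaller intervals $[\lambda,\nu']$ and $[\mu',\tau]$, so they satisfy (\ref{bal}). Adding their two identities gives (\ref{bal}) for $(\mu,\nu)$, a contradiction. Hence $\mu$ covers $\lambda$, and likewise so does $\nu$. By modularity, $[\lambda,\tau]$ has length two. Its elements other than $\lambda$ and $\tau$, which we call \emph{middle} matchings, are pairwise incomparable.

\emph{Step 2: $\Pi=\Pi(\lambda,\tau)$ has dimension at least three.} Three distinct $0$--$1$ vectors are never collinear. So if $\dim\Pi\leq2$, then $x^\nu=\alpha x^\lambda+\beta x^\mu+\gamma x^\tau$ with $\alpha+\beta+\gamma=1$. By Lemma \ref{l:basic}(a) and (c), some pair belongs to $\lambda$ but to neither $\mu$ nor $\tau$. Hence $\alpha\in\{0,1\}$. Similarly, $\gamma\in\{0,1\}$. Since $\nu\notin\{\lambda,\mu,\tau\}$, we must have $\alpha=\gamma=1$ and $\beta=-1$. This is (\ref{bal}), a contradiction.

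\emph{Step 3: case (iv).} Here $\dg$ is $\succeq_F$. A sequence of transfers between two points of $\Pi$ stays in $\Pi$. By Lemma \ref{l:basic}(d), it involves only matchings in $[\lambda,\tau]$. So $K$ is generated by the vectors $x^\sigma-x^\lambda$ and $x^\tau-x^\sigma$, where $\sigma$ ranges over the middle matchings. In particular, $K$ is closed. It contains no line, by Lemma \ref{l:cone}(a) and antisymmetry.

Take coordinates as in Lemma \ref{l:cone}(b), with origin $x^\lambda$, and write $\sigma_i$ for the $i$-th coordinate of $x^\sigma$. Each axis is an extreme ray of $K$, so it contains one of the generators. Interchanging firms and workers if necessary, we may assume that $x^\kappa$ lies on the first axis for some middle $\kappa$. Every other middle $\sigma$ is incomparable with $\kappa$, so
\begin{equation}\label{first}
\sigma_1<\kappa_1\leq\tau_1 .
\end{equation}

Take a facet $G$ of $\Pi$ that contains $x^\tau$ but not $x^\lambda$, and let $\omega$ be its outer normal. A transfer in $\Pi$ that starts in $G$ can only move probability from a middle vertex of $G$ to $\tau$, so it stays in $G$. Hence every point of $\Pi$ that lies above a point of $G$ belongs to $G$. This forces $\omega\geq0$: if $\omega_i<0$, a small increase of coordinate $i$ would lead from the relative interior of $G$ into $\Pi\setminus G$. Fix $i$ with $\omega_i>0$.

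Since $\dim G\geq2$, the facet contains two middle vertices $x^\sigma$ and $x^{\sigma'}$. Both lie below $x^\tau$ and have the same inner product with $\omega$ as $x^\tau$. So $\sigma_i=\sigma'_i=\tau_i$. One of them differs from $\kappa$, so $i\neq1$ by (\ref{first}).

Now consider a generator on the $i$-th axis. If it is $x^\rho-x^\lambda$, then the middle matching $\rho$ lies below both $\sigma$ and $\sigma'$, which is impossible. If it is $x^\tau-x^\rho$, then $\rho_1=\tau_1$, so $\rho=\kappa$ by (\ref{first}). In that case $x^\tau$ has only two nonzero coordinates. Since $\Pi$ lies between $0$ and $x^\tau$, this contradicts Step 2.

\emph{Step 4: case (v).} For $z\in\Pi$, let $\varphi(z)=z\sqcap x^\mu$ and $\psi(z)=z\sqcup x^\mu$. These maps take values in the segments $\Pi(\lambda,\mu)$ and $\Pi(\mu,\tau)$. By (A1), we may identify each segment with $[0,1]$ in its usual order. The map $\varphi$ sends meets to minima, and $\psi$ sends joins to maxima. Since convex combinations of comparisons are comparisons, $\varphi$ is concave and $\psi$ is convex. So both are continuous on $\Pi^\circ$. Modularity gives
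\begin{equation}\label{sep}
z\dg z',\quad\varphi(z)=\varphi(z'),\quad\psi(z)=\psi(z')\quad\Longrightarrow\quad z=z' .
\end{equation}

We claim that $\overline K$ contains no line. Suppose that $\pm u\in\overline K$ with $u\neq0$, and scale $u$ so that $p$ and $p'=p+u$ both lie in $\Pi^\circ$. For small $\varepsilon>0$, Lemma \ref{l:cone}(a) shows that $p+\varepsilon v$ lies above both $p$ and $p'$. Thus $p\dl p\sqcup p'\dl p+\varepsilon v$. By monotonicity and continuity, $\varphi$ and $\psi$ take the same values at $p\sqcup p'$ as at $p$. So $p\sqcup p'=p$ by (\ref{sep}). Symmetrically, $p\sqcup p'=p'$, a contradiction.

By Lemma \ref{l:cone}(b) and Step 2, the order on $\Pi$ is coordinatewise in at least three coordinates. So the vertices $z_A$, $A\subseteq\{1,2,3\}$, of a small coordinate cube in $\Pi^\circ$ form a Boolean sublattice. We may assume that $\psi(z_1)\geq\psi(z_2)$ and $\psi(z_1)\geq\psi(z_3)$. Then $\psi(z_{12})=\psi(z_{13})=\psi(z_1)$, while $\varphi(z_1)=\min\{\varphi(z_{12}),\varphi(z_{13})\}$. Hence one of the pairs $(z_{12},z_1)$ and $(z_{13},z_1)$ contradicts (\ref{sep}).
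\end{proof}

\section{Preference domains}\label{a:dom}

\subsection*{Sufficiency of the weak law}

\begin{lemma}\label{l:delta}
Suppose that $|Ch(S\cap T)|\leq|Ch(S)|$ and $|Ch(T)|\leq|Ch(S\cup T)|$. Then $\delta(S,T)\leq0$, and $\delta(S,T)=0$ implies (\ref{hom}).
\end{lemma}
\begin{proof}
By substitutability, $R(S)\setminus R(T)$ is contained in both $R(S)\setminus R(S\cap T)$ and $R(S\cup T)\setminus R(T)$. By hypothesis, each of these two sets has at most $|S\setminus T|$ elements. If $\delta(S,T)=0$, both inclusions are equalities, and these equalities amount to (\ref{hom}).
\end{proof}

If only the partner $c$ can make demand fall, we may name $S$ and $T$ so that $c\notin S\setminus T$, and then the lemma applies. So such a preference satisfies the weak L.A.D.

\medskip
\begin{proof}[Proof of Theorem \ref{t:dom}, (iii)$\Rightarrow$(i)$\Rightarrow$(ii)]
The second implication is part of Theorem \ref{t:main}. For the first, we use the description of stable matchings in \cite{fleiner}. Call $(A,B)$ a \emph{stable pair} if
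\[
R_F(A)=E\setminus B\qquad\text{and}\qquad R_W(B)=E\setminus A .
\]
In that case $A\cup B=E$ and $Ch_F(A)=Ch_W(B)=A\cap B$. By consistency, $A\cap B$ is a stable matching. Its incidence vector is $\mathbf 1_A+\mathbf 1_B-\mathbf 1_E$. Conversely, by substitutability and consistency, every stable $\mu$ arises in this way from $A=\{e:e\in Ch_W(\mu\cup\{e\})\}$ and $B=\mu\cup(E\setminus A)$.

Let $(A_1,B_1)$ and $(A_2,B_2)$ be stable pairs for $\mu_1$ and $\mu_2$. For a firm $a$, let $S_a$ and $T_a$ be its sets of partners in $A_1$ and $A_2$. For a worker $a$, let $S_a$ and $T_a$ be his sets of partners in $B_2$ and $B_1$. Then
\[
\sum_{a\in F}\delta_a(S_a,T_a)=|B_2\setminus B_1|-|A_1\setminus A_2|=-\sum_{a\in W}\delta_a(S_a,T_a).
\]
So the numbers $\delta_a(S_a,T_a)$ add up to zero over all agents. The same holds for the numbers $\delta_a(T_a,S_a)$.

Let $a^*$ be an agent who satisfies the weak L.A.D. and such that all others satisfy the L.A.D. By Lemma \ref{l:delta}, the terms of the other agents are nonpositive in both sums. So both terms of $a^*$ are nonnegative. By the weak L.A.D., $a^*$ satisfies (\ref{hom}) and one of its two terms is zero. All terms of the corresponding sum then vanish, and Lemma \ref{l:delta} gives (\ref{hom}) for every other agent as well.

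It follows that $(A_1\cup A_2,B_1\cap B_2)$ and $(A_1\cap A_2,B_1\cup B_2)$ are stable pairs. Their matchings $\sigma$ and $\sigma'$ satisfy $x^\sigma+x^{\sigma'}=x^{\mu_1}+x^{\mu_2}$. By consistency, $\sigma\geq_F\mu_i\geq_F\sigma'$ for $i=1,2$. By Lemma \ref{l:basic}(d), both $\sigma$ and $\sigma'$ lie in $[\mu_1\wedge\mu_2,\mu_1\vee\mu_2]$. Hence they are the join and the meet, and (\ref{bal}) holds.
\end{proof}

\subsection*{Modules and switches}

Let $f$ be a firm with rejection map $R$. Take disjoint sets $Z$ and $I$ of its potential partners, and an injection $c\mapsto\bar c$ from $I$ to $Z$. For each $c\in I$, add a firm $h_c$ and assign the unit-demand preferences
\[
h_c:\ \bar c,c;\qquad c:\ h_c,f;\qquad \bar c:\ f,h_c .
\]
The remaining workers of $Z$ are called \emph{spare}. They have unit demand and rank $f$ first. After $f$, they may list firms other than the $h_c$. The potential partners of $f$ outside $Z\cup I$ accept nobody. We call all these agents a \emph{module}. Modules built around a worker are defined symmetrically.

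Put $r(X)=R(Z\cup X)$. A \emph{state} is a set $X\subseteq I$ such that $X=\{c\in I:\bar c\in r(X)\}$. In state $X$, firm $f$ hires $Ch_f(Z\cup X)$, and $h_c$ hires $\bar c$ if $c\in X$ and $c$ otherwise. The spare workers in $r(X)$ are said to be \emph{released}.

\begin{lemma}\label{l:module}
A matching is stable if and only if the firms of the module hire according to some state, and the rest of the matching is stable in the market obtained by deleting all of the module except its released workers.
\end{lemma}
\begin{proof}
Let $\sigma$ be stable, and let $X$ be the set of workers $c\in I$ not hired by $h_c$. The workers who have $f$ or would accept it are exactly those in $Z\cup X$. By stability, substitutability and consistency, $f$ hires $Ch_f(Z\cup X)$. Stability then forces $h_c$ to hire $\bar c$ if $\bar c\in r(X)$, and $c$ otherwise. So $X$ is a state. A pair that blocks the rest of $\sigma$ would block $\sigma$.

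Conversely, consider a state $X$. Its assignment is individually rational. Firm $f$ wants no further member of $Z\cup X$, and each $c\in I\setminus X$ has his first choice. Each $h_c$ either has its first choice $\bar c$, or has $c$ while $\bar c$ has his first choice. Spare workers who are not released also have their first choice. So no blocking pair involves a deleted agent.
\end{proof}

Suppose that $f$ violates the L.A.D. Then $|Ch_f(Z\cup\{c\})|<|Ch_f(Z)|$ for some $Z$ and some $c\notin Z$. By consistency, $c$ is chosen from $Z\cup\{c\}$. So there are two distinct workers $\bar c,b\in Ch_f(Z)$ who are rejected from $Z\cup\{c\}$. The module with $I=\{c\}$ has the two states $\emptyset$ and $\{c\}$, which we call \emph{off} and \emph{on}. The spare worker $b$ is released exactly when it is on. We call this module a \emph{switch} with \emph{output} $b$, and we let its other spare workers accept only $f$.

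\medskip
\begin{proof}[Proof of Theorem \ref{t:noorder}]
By symmetry, let the given preference be that of a firm. Take two firms $g_1,g_2$ and two workers $w_1,w_2$. Each of these four \emph{central} agents $k$ has two private partners $d=d_k$ and $e=e_k$, and the preference
\[
\{d,e\},\{d,p\},\{d,q\},\{e,q\},\{e,p\},\{p,q\},\{d\},\{e\},\{p\},\{q\}.
\]
Here $(p,q)$ is $(w_1,w_2)$ for $g_1$, $(w_2,w_1)$ for $g_2$, $(g_2,g_1)$ for $w_1$, and $(g_1,g_2)$ for $w_2$. Such an agent chooses $\min\{2,|S|\}$ partners from $S$, never rejects $d$ or $e$, and rejects both $p$ and $q$ from the full set. So the preference is substitutable and satisfies the L.A.D.

Build eight disjoint switches from copies of the given preference, one for each private partner. A private partner of $g_i$ is the output of his switch and ranks $g_i$ second. A private partner of $w_i$ is a unit-demand firm that ranks the output of its switch first and $w_i$ second; that output ranks this firm second. Thus a private partner of $g_i$ is available when his switch is on, and a private partner of $w_i$ is available when its switch is off. An unavailable private partner has his or its first choice.

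Let $X=\{(g_1,w_1),(g_2,w_2)\}$ and $Y=\{(g_1,w_2),(g_2,w_1)\}$. Set the switches so that all $d_k$, and no $e_k$, are available. Match each $k$ with $d_k$, and add either $X$ or $Y$. Call the two resulting matchings $\mu_{dX}$ and $\mu_{dY}$. In $\mu_{dX}$ the central firms hold $\{d,p\}$, and in $\mu_{dY}$ the central workers do. An agent who holds $\{d,p\}$ rejects $q$. So both matchings are stable by Lemma \ref{l:module}, and $\mu_{dX}>_F\mu_{dY}$.

Making only the $e_k$ available gives, in the same way, stable matchings $\mu_{eY}>_F\mu_{eX}$. Hence
\[
\tfrac12x^{\mu_{dX}}+\tfrac12x^{\mu_{eY}}\ \succeq_F\ \tfrac12x^{\mu_{dY}}+\tfrac12x^{\mu_{eY}}\ \succeq_F\ \tfrac12x^{\mu_{dY}}+\tfrac12x^{\mu_{eX}} .
\]
The first and last vectors are equal, and the middle one differs from them.
\end{proof}

\subsection*{Necessity}

\begin{proof}[Proof of Theorem \ref{t:dom}, (ii)$\Rightarrow$(iii) and the last assertion]
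Suppose that (iii) fails. We build a market with exactly four stable matchings, two of them incomparable, in which the sum of these two differs from the sum of the other two. Then $\St$ is the distributive lattice $\{0,1\}^2$ and the market is not balanced. By Theorem \ref{t:main}, $(\RS,\succeq_F)$ is not a lattice. Listed agents that the construction does not use receive private partners who accept nobody.

\medskip
\noindent\textbf{Case 1: two entries violate the L.A.D.} Build a switch from each of them, with outputs $b_1$ and $b_2$.

Suppose that both entries are on the same side, say firms. Add a firm $g:b_1,b_2$, ranked second by both outputs. By Lemma \ref{l:module}, there is one stable matching for each of the four settings of the switches. The settings (on, off) and (off, on) are incomparable. Firm $g$ hires one worker in every setting except (off, off), so the two sums differ.

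If the entries are on opposite sides, let $b_1$ and $b_2$ rank each other second. Again there is one stable matching for each setting. The settings (on, on) and (off, off) are incomparable. The outputs are matched to each other only in (on, on), so the two sums differ.

\medskip
\noindent\textbf{Case 2: one entry violates the weak L.A.D.} By symmetry, let it be the preference of a firm $f$. Call a pair of sets \emph{bad} if it violates the weak L.A.D. Choose a bad pair $S,T$ with $|S\triangle T|$ as small as possible. Put $Z=S\cap T$, $I_1=S\setminus T$, $I_2=T\setminus S$ and $I=I_1\cup I_2$. Nested pairs are never bad, so $I_1$ and $I_2$ are nonempty.

No $c\in I_1$ belongs to $R(S)$. Otherwise, by consistency, deleting $c$ from $S$ would remove just $c$ from $R(S)$ and from $R(S\cup T)$. Both values of $\delta$, and the validity of (\ref{hom}), would be unchanged, giving a smaller bad pair. Likewise, $I_2\cap R(T)=\emptyset$. So $O_1=R(S)\setminus R(T)$ and $O_2=R(T)\setminus R(S)$ are disjoint subsets of $Z$. Since both values of $\delta$ are nonnegative, $|O_i|\geq|I_i|$. Form a module by injecting $I_i$ into $O_i$ for $i=1,2$. By substitutability, $\emptyset$, $I_1$, $I_2$ and $I$ are states.

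We claim that there are no other states. Write $\delta(X,Y)$ for $\delta(Z\cup X,Z\cup Y)$. If $X$ and $Y$ are states, then $\bar c\in r(X)\setminus r(Y)$ for each $c\in X\setminus Y$. So $\delta(X,Y)\geq0$, and likewise $\delta(Y,X)\geq0$. If moreover $|X\triangle Y|<|I|$, then by minimality one of these two numbers is zero and
\[
r(X\cap Y)=r(X)\cap r(Y),\qquad r(X\cup Y)=r(X)\cup r(Y).
\]
In particular, $X\cap Y$ and $X\cup Y$ are then states.

Suppose that $X$ is a fifth state. Then $|X\triangle I_i|<|I|$ for $i=1,2$, so $X\cap I_1$ and $X\cap I_2$ are states. One of them, say $Y=X\cap I_1$, is a nonempty proper subset of the corresponding $I_i$. Apply the previous paragraph first to the pair $(Y,I_2)$ and then to the pair $(I_1,Y\cup I_2)$. This gives
\begin{align*}
r(\emptyset)&=r(Y)\cap r(I_2),& r(Y\cup I_2)&=r(Y)\cup r(I_2),\\
r(Y)&=r(I_1)\cap r(Y\cup I_2),& r(I)&=r(I_1)\cup r(Y\cup I_2).
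\end{align*}
Hence $r(I_1)\cap r(I_2)=r(\emptyset)$ and $r(I_1)\cup r(I_2)=r(I)$, so $S$ and $T$ satisfy (\ref{hom}). The same equalities yield
\[
\delta(I_2,Y)=\delta(Y\cup I_2,I_1)=\delta(I_2,I_1),\qquad
\delta(I_1,I_2)=\delta(Y,I_2)+\delta(I_1,Y\cup I_2).
\]
If $\delta(I_2,I_1)>0$, then both summands on the right vanish, and so $\delta(I_1,I_2)=0$. Thus the pair $S,T$ is not bad. This contradiction proves the claim.

The firms $h_c$ disagree about the states $I_1$ and $I_2$, so these states give incomparable matchings. Suppose first that (\ref{hom}) fails for $S,T$, and let the spare workers accept only $f$. In state $X$, the row of $f$ in the incidence vector is $\mathbf 1_{Z\cup X}-\mathbf 1_{r(X)}$. So the two sums differ in this row.

Suppose instead that (\ref{hom}) holds. Since the pair is bad, both values of $\delta$ are positive. So each $O_i$ contains a spare worker $b_i$, who is released exactly in the states $I_i$ and $I$. Add a firm $g:b_1,b_2$, ranked second by both, and let the other spare workers accept only $f$. There is still exactly one stable matching for each state. Firm $g$ hires one worker in every state except $\emptyset$, so the two sums differ.
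\end{proof}

\end{document}
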